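\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cS}{\mathcal S}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exponent-free P\'olya theorems for signomials\\ and finite convergence of the SAGE hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SAGE hierarchy certifies that a signomial is nonnegative by multiplying it by a power $p^r$ of an $m$-term posynomial and writing the product as a sum of AM--GM inequalities. We show that it has finite convergence generically, for unconstrained and for nonconvex constrained signomial programs with arbitrary real exponents. This is the SAGE counterpart of Nie's theorem for the Lasserre hierarchy.

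We also bound $r$ independently of the exponents and of the number of variables. A signomial with a single nondegenerate zero and relative quadratic growth $\kappa$ has an exact certificate with $r$ polynomial in $m/\kappa$, when $p$ has equal terms at the zero. A signomial with relative positivity margin $\varepsilon$ on any convex set, bounded or not, has a certificate with $r=O(m/\varepsilon)$. The latter bound is optimal.
\end{abstract}

\section{Introduction}

For $\beta\in\R^n$ let $\e^\beta(x)=\exp\ip\beta x$. A \emph{signomial} supported on a finite set $B\subset\R^n$ is a function $f=\sum_{\beta\in B}f_\beta\e^\beta$. It is a \emph{posynomial} if all $f_\beta\ge0$. Given a nonempty convex set $X\subset\R^n$, a signomial is \emph{$X$-AGE} if it is nonnegative on $X$ and has at most one negative coefficient. Sums of such signomials are \emph{$X$-SAGE}. Let $\cS_X(B)$ be the cone of sums of $X$-AGE signomials supported on $B$. We omit $X$ when $X=\R^n$. Membership in these cones is a relative entropy program \cite{CS,MCW2}.

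Throughout, $A=\{\alpha_1,\dots,\alpha_m\}\subset\R^n$ has $m\ge2$ elements, $dA$ is the $d$-fold sumset $A+\dots+A$, and
\[
p=\sum_{i=1}^m p_i\e^{\alpha_i},\qquad p_i>0 .
\]
Consider the signomial program
\[
f^*=\inf\{f(x):x\in X,\ g_1(x)\ge0,\dots,g_J(x)\ge0\}.
\]
When discussing this program we assume that $0\in A$, and that $f$ and $g_j$ are supported on $d_0A$ and $d_jA$, with $d_0,d_j\ge1$ minimal. The \emph{SAGE hierarchy} is the sequence of lower bounds
\begin{equation}\label{eq:hier}
f^{(D)}=\sup\Big\{\gamma:\ p^{D-d_0}(f-\gamma)-\sum_j\sigma_jg_j\in\cS_X(DA),\ \ \sigma_j\in\cS_X((D-d_j)A)\Big\}.
\end{equation}
With all $p_i=1$ this is the hierarchy of Dressler and Murray \cite{DM}. (They allow possibly larger supports for the $\sigma_j$, which can only improve the bound.) If also $J=0$, $d_0=1$ and $X=\R^n$, it is the unconstrained hierarchy of Chandrasekaran and Shah \cite{CS}.

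\subsection{Previous results}

P\'olya's theorem says that a form positive on the simplex has positive coefficients after multiplication by $(t_1+\dots+t_n)^r$. Powers and Reznick \cite{PR} bound $r$ in terms of the degree and the positivity margin. Such certificates allow zeros only on faces of the simplex \cite{CPR}, and Delzell \cite{Del} showed that they need not exist for irrational exponents.

For SAGE certificates of \emph{strictly positive} signomials the following is known.
\begin{itemize}
\item Chandrasekaran and Shah \cite{CS} proved existence on $\R^n$ for rational exponents in a simplicial configuration. They also treated Archimedean constraints, using products of constraints.
\item Wang, Jaini, Yu and Poupart \cite{WJYP} proved existence for rational exponents on compact convex sets.
\item Dressler and Murray \cite{DM} allowed real exponents and nonconvex constraints, for compact $X$. They deduced $f^{(D)}\to f^*$.
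\item Baldi, Sinn, Telek and Weigert \cite{BSTW} proved a P\'olya theorem on $\R^n$ for rational exponents with any Newton polytope.
\end{itemize}
None of these results bounds $r$. Exactness was known at the lowest level for special supports and sign patterns \cite{MCW1}, and for a related hierarchy under convexity hypotheses \cite{DW}. Finite convergence at higher levels was observed numerically in \cite{DM}, but to our knowledge no general theorem accounts for it. For sums of squares, generic finite convergence is a theorem of Nie \cite{Nie}, building on Marshall \cite{Mar}.

A main attraction of SAGE is that the size of a relaxation depends on the number of terms and not on the degree. This leaves two basic questions. Is the \emph{level} one needs also independent of the exponents? And does the hierarchy terminate? We answer both.

\subsection{New results}

For $h$ supported on $dA$ put $\|h\|_d=\max_{\beta\in dA}|h_\beta|/(p^d)_\beta$. Write $\viol=\max(0,-g_1,\dots,-g_J)$.

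\begin{mainthm}[Strict positivity]\label{thm:A}
Let $X\subset\R^n$ be any nonempty convex set, and let $f,g_1,\dots,g_J$ be supported on $dA$. Suppose that, for some $\mu\ge0$ and $\varepsilon>0$,
\[
f+\mu\viol\ge\varepsilon p^d\quad\text{on }X .
\]
Put $M=\|f\|_d+\mu\max_j\|g_j\|_d$. Then for every integer $r\ge0$ with
\[
r+m>d(m-1)(1+M/\varepsilon)
\]
we have $p^rf=\sigma+\sum_j\lambda_jg_j$, where $\sigma\in\cS_X((r+d)A)$ and the $\lambda_j$ are posynomials supported on $rA$.
\end{mainthm}

For example, if $f=\sum f_i\e^{\alpha_i}$ has $|f_i|\le p_i$ and $f\ge\varepsilon p$ on $X$, then $p^rf$ is $X$-SAGE for all $r\ge(m-1)/\varepsilon$. Proposition~\ref{prop:sharp} shows that this is optimal up to a constant factor. If $X$ is compact and $f>0$ on the feasible set, suitable $\mu$ and $\varepsilon$ exist by compactness. So Theorem~\ref{thm:A} contains the Positivstellensatz of \cite{DM}.

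\begin{corollary}[Rates]\label{cor:rate}
\emph{(a)} If $J=0$ and $f-cp^{d_0}$ is bounded below on $X$ for some $c>0$, then $f^*-f^{(D)}=O(1/D)$. The condition on $f$ is automatic for compact $X$.

\emph{(b)} If $X$ is compact, the program is feasible, and $f\ge f^*-c\viol^{\vartheta}$ on $X$ for some $c>0$ and $0<\vartheta\le1$, then $f^*-f^{(D)}=O(D^{-\vartheta})$.
\end{corollary}

By the \L ojasiewicz inequality, some $\vartheta$ works in (b) whenever $X$ is compact and subanalytic. A Lipschitz error bound for the constraints gives $\vartheta=1$.

Our central result allows a zero. Put
\[
U(z)=\sum_{i<j}(z_i-z_j)^2,\qquad U_A=U(\e^{\alpha_1},\dots,\e^{\alpha_m}).
\]
By translating and scaling, we may put the zero at the origin and assume $p(0)=1$.

\begin{mainthm}[Exact certificates]\label{thm:B}
There is an absolute constant $C$ with the following property. Let $\sum_ip_i=1$, and let $f=\sum_if_i\e^{\alpha_i}$ with $|f_i|\le1$. Suppose that, for some $0<\kappa\le1$,
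\begin{equation}\label{eq:growth}
f(0)=0\qquad\text{and}\qquad pf\ge\kappa U_A\ \text{ on }\R^n .
\end{equation}
Then $p^rf\in\cS((r+1)A)$ for every $r\ge(\kappa\min_ip_i)^{-C}$.
\end{mainthm}

For $p_i=1/m$ the bound is $(m/\kappa)^C$. We have not tried to make $C$ small. For signomials that are positive at infinity, we obtain a complete characterization.

\begin{corollary}\label{cor:iff}
Let $f$ be supported on $A$, with $f\ge\varepsilon p$ outside a compact set for some $\varepsilon>0$. Then $p^rf$ is SAGE for some $r$ if and only if $f$ is nonnegative and has either no zero, or exactly one zero, at which its Hessian is positive definite.
\end{corollary}

To our knowledge this is new even for polynomials. Let a form $F(t_1,\dots,t_n)$ be positive on the simplex except for a nondegenerate zero at its center. Then for large $r$, the product $(t_1+\dots+t_n)^rF$ is a nonnegative combination of weighted AM--GM differences $\sum_i\lambda_it^{a_i}-t^{\sum_i\lambda_ia_i}$.

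\begin{mainthm}[Finite convergence]\label{thm:C}
Let $0\in A$, let $A$ span $\R^n$, and let $x^*$ satisfy all $g_j(x^*)\ge0$. Assume:
\begin{itemize}
\item[\emph{(H1)}] Outside each neighborhood of $x^*$ in $\R^n$, the function
\[
\max\big\{(f-f(x^*))/p^{d_0},\ -g_1/p^{d_1},\dots,-g_J/p^{d_J}\big\}
\]
has a positive lower bound.
\item[\emph{(H2)}] There are $\mu_j\ge0$ with $\mu_jg_j(x^*)=0$ such that $f-\sum_j\mu_jg_j$ has zero gradient at $x^*$, and its Hessian there is positive definite on $\{\xi:\ip{\nabla g_j(x^*)}{\xi}=0\text{ whenever }\mu_j>0\}$.
\end{itemize}
Then for all large $D$,
\[
p^{D-d_0}(f-f(x^*))=\sigma_0+\sum_j\sigma_jg_j,\qquad \sigma_0\in\cS(DA),\quad\sigma_j\in\cS((D-d_j)A).
\]
Hence $f^{(D)}=f^*$ for all large $D$, for every convex $X$ containing $x^*$.
\end{mainthm}

Condition (H1) says that $x^*$ is the only minimizer, including at infinity. Condition (H2) is the usual strong second-order sufficient condition. Both hold generically.

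\begin{corollary}[Generic finite convergence]\label{cor:generic}
Let $0\in A$ and let $A$ span $\R^n$.

\emph{(a)} Let $J=0$ and $X=\R^n$. For Lebesgue-almost every $f$ supported on $A$, if $f$ attains its infimum, then $f^{(D)}=f^*$ for all large $D$.

\emph{(b)} Let $f=\sum_{\beta\in B}c_\beta\e^\beta$, where $B\subset d_0A$ spans $\R^n$. Let $g_j=g_j^0-b_j$ with fixed signomials $g_j^0$ and constants $b_j$. Suppose the constraints include bounds $0<l_\alpha\le\e^\alpha\le u_\alpha$ for all $\alpha\in A\setminus\{0\}$, and that $X$ contains $K=\{x:g_j(x)\ge0\ \forall j\}$. For almost every such $(b,c)$ with $K\neq\emptyset$, we have $f^{(D)}=f^*$ for all large $D$.
\end{corollary}

In (b), the constraints must be listed among the $g_j$ and not only absorbed into $X$; see Remark~\ref{rem:X}.

\paragraph{Methods.}
By duality, Theorem~\ref{thm:A} is a finite de Finetti theorem in the spirit of Diaconis and Freedman \cite{DF}, with the mixture confined to an exponential family. Its constant is a ratio of dimensions of symmetric powers, as in quantum de Finetti theorems \cite{CKMR}. Theorem~\ref{thm:B} says that adding an independent random walk puts two measures on $\R^n$ in convex order. For a one-dimensional result of this kind with freely chosen noise, see \cite{PST}. The multipliers in the proof of Theorem~\ref{thm:C} adapt a device used by Schweighofer \cite{Sch}.

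\section{Duality}

For $h$ supported on $B$ and $v:B\to\R$, put $\ip hv=\sum_\beta h_\beta v(\beta)$. The next lemma is a form of the known description of the dual SAGE cone \cite{CS,MCW2}.

\begin{lemma}\label{lem:dual}
Let $v:B\to(0,\infty)$ be nonnegative on $\cS_X(B)$, and let $\eta>0$. For each $\beta\in B$ there is $x_\beta\in X$ with
\[
v(\gamma)\ge v(\beta)\exp\big(\ip{\gamma-\beta}{x_\beta}-\eta\big)\qquad\text{for all }\gamma\in B.
\]
\end{lemma}

\begin{proof}
Put $\ell_\gamma(x)=\ip{\gamma-\beta}x+\log v(\beta)-\log v(\gamma)$. If there is no such point, the convex set $\{(\ell_\gamma(x))_\gamma:x\in X\}$ misses $(-\infty,\eta]^B$. Separation gives a probability vector $\lambda$ with $\sum_\gamma\lambda_\gamma\ell_\gamma\ge\eta$ on $X$. By Jensen's inequality,
\[
h=\sum_\gamma\frac{\lambda_\gamma}{v(\gamma)}\e^\gamma-\frac{\exp\eta}{v(\beta)}\e^\beta
\]
is $X$-AGE. But $\ip hv=1-\exp\eta<0$.
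\end{proof}

\begin{lemma}\label{lem:convex}
If $F$ is supported on $B$ and $\ip F{\varphi_0}\ge0$ for every convex $\varphi_0:\R^n\to\R$, then $F\in\cS(B)$.
\end{lemma}

\begin{proof}
The cone $\cS(B)$ is closed, since it is a finite sum of closed cones inside the closed pointed cone of nonnegative signomials. If $F\notin\cS(B)$, some $v$ is nonnegative on $\cS(B)$ and has $\ip Fv<0$. Then $v\ge0$, and after adding a small constant we may assume $v>0$. The function $\varphi_0(y)=\max_\beta v(\beta)\exp\ip{y-\beta}{x_\beta}$ is convex, and $v\le\varphi_0\le v\exp\eta$ on $B$. For small $\eta$ this gives $\ip F{\varphi_0}<0$.
\end{proof}

Let $\Omega_t=\{w\in\Z_{\ge0}^m:\sum_iw_i=t\}$, and write $Aw=\sum_iw_i\alpha_i$ for $w\in\R^m$. For $w\in\Omega_t$ put
\[
P(w)=t!\prod_i\frac{p_i^{w_i}}{w_i!},\qquad\text{so that}\qquad p^t=\sum_{w\in\Omega_t}P(w)\e^{Aw}.
\]

\section{Strictly positive signomials}

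For $x\in\R^n$ define a probability vector on $\Omega_d$ by $\rho^x_k=P(k)\e^{Ak}(x)/p(x)^d$. Let $\mathcal R$ be the closure of $\{\rho^x:x\in X\}$. Put
\[
\theta=\binom{r+d}{d}\Big/\binom{r+d+m-1}{d}=\prod_{j=1}^d\frac{r+j}{r+j+m-1}\ \ge\ 1-\frac{d(m-1)}{r+m}.
\]

\begin{lemma}\label{lem:definetti}
Let $v$ be nonnegative on $\cS_X((r+d)A)$, with $\ip{p^{r+d}}v=1$. For $u\in\Omega_r$ define $q^u\in\R_{\ge0}^{\Omega_d}$ by $q^u_k=P(u)P(k)v(A(u+k))$. Then there are $t_u\ge0$ and $\rho^{(u)}\in\mathcal R$ with $q^u\ge t_u\rho^{(u)}$ coordinatewise and $\sum_ut_u\ge\theta$.
\end{lemma}

\begin{proof}
The $q^u_k$ sum to $1$, so any admissible $t_u$ lies in $[0,1]$. By compactness, the conclusion passes to limits. Adding to $v$ a small multiple of evaluation at a point of $X$ and renormalizing, we may therefore assume $v>0$. It also suffices to obtain $\sum_u t_u\ge\theta\exp(-\eta)$ for each $\eta>0$.

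Take the points $x_\beta$ of Lemma~\ref{lem:dual}. For $u\in\Omega_r$, $k\in\Omega_d$ and $x=x_{A(u+k)}$, that lemma gives $q^u_l/q^u_k\ge\exp(-\eta)\rho^x_l/\rho^x_k$ for all $l$. That is,
\[
q^u\ge t_{u,k}\,\rho^x,\qquad\text{where } t_{u,k}=\exp(-\eta)\,q^u_k/\rho^x_k .
\]
Put $t_u=\max_kt_{u,k}$. We bound this maximum by a weighted average.

For $w\in\Omega_{r+d}$ let $\gamma_k(w)=\prod_i\binom{w_i}{k_i}\big/\binom{r+d}{d}$. Then
\[
\sum_k\gamma_k(w)=1,\qquad \sum_k\gamma_k(u+k)=1/\theta,\qquad P(u)P(k)=P(u+k)\gamma_k(u+k).
\]
The first identity is Vandermonde's. The second comes from the coefficient of $z^d$ in $\prod_i(1-z)^{-u_i-1}=(1-z)^{-r-m}$. The third is immediate. Hence
\[
\sum_ut_u\ge\theta\sum_{u,k}\gamma_k(u+k)\,t_{u,k}
=\theta\exp(-\eta)\sum_{w\in\Omega_{r+d}}P(w)v(Aw)\sum_k\frac{\gamma_k(w)^2}{\rho_k^{x_{Aw}}}.
\]
The inner sum is at least $1$ by Cauchy--Schwarz, and $\sum_wP(w)v(Aw)=1$.
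\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose there is no representation. Separation gives a nonzero $v$ on $(r+d)A$ that is nonnegative on all admissible $\sigma+\sum\lambda_jg_j$ and has $\ip{p^rf}v\le0$. Since $v\ge0$, we may normalize $\ip{p^{r+d}}v=1$.

For $h$ supported on $dA$ and $q\in\R^{\Omega_d}$, put $h[q]=\sum_kq_k\,h_{Ak}/(p^d)_{Ak}$. Then
\[
|h[q]|\le\|h\|_d\sum_k|q_k|,\qquad h[\rho^x]=\frac{h(x)}{p(x)^d},\qquad h[q^u]=P(u)\ip{\e^{Au}h}v .
\]
The function $H(q)=f[q]+\mu\max(0,-g_1[q],\dots,-g_J[q])$ is therefore positively homogeneous, $M$-Lipschitz in $\ell^1$, and at least $\varepsilon$ on $\mathcal R$. Since all $g_j[q^u]\ge0$, Lemma~\ref{lem:definetti} gives
\[
f[q^u]=H(q^u)\ge\varepsilon t_u-M\Big(\sum_kq^u_k-t_u\Big).
\]
Summing over $u$ yields $\ip{p^rf}v\ge(\varepsilon+M)\theta-M>0$, a contradiction.
\end{proof}

\begin{remark}
Dressler and Murray ask how to use the candidate points $x_\beta$ that accompany a dual solution. If $v>0$ is given with such points (with $\eta=0$), the proof uses the hypothesis only at those points. So if $\ip{p^rf}v\le0$, the best candidate satisfies $f+\mu\viol\le M(1/\theta-1)p^d$.
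\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Let $0<\delta\le1$.

(a) Choose $c'\ge1$ with $f-f^*\ge cp^{d_0}-c'$ on $X$. Then
\[
f-f^*+\delta\ge(\delta/c')(f-f^*)+\delta\ge(c/c')\,\delta\, p^{d_0}\quad\text{on }X.
\]
Theorem~\ref{thm:A} certifies $\gamma=f^*-\delta$ at level $O(1/\delta)$.

(b) For $t\ge0$ we have $ct^\vartheta\le\delta+c^{1/\vartheta}\delta^{1-1/\vartheta}t$. Let $d=\max(d_0,\dots,d_J)$, and apply Theorem~\ref{thm:A} to $p^{d-d_0}(f-f^*+2\delta)$ and the constraints $p^{d-d_j}g_j$. Since $p$ and $1/p$ are bounded on $X$, we can take $\varepsilon$ proportional to $\delta$ and $\mu=O(\delta^{1-1/\vartheta})$. This certifies $\gamma=f^*-2\delta$ at level $D=r+d=O(\delta^{-1/\vartheta})$.
\end{proof}

\begin{proposition}[Optimality]\label{prop:sharp}
Let $X=[0,1]^{2\nu}$ and
\[
p=\sum_{b=1}^\nu(e^{x_b}+1)(e^{y_b}+1),\qquad f=\sum_{b=1}^\nu(e^{x_b}-1)(e^{y_b}-1).
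\]
Here $m=3\nu+1$, $\|f\|_1=1$ and $\min_Xf=0$. If $r\ge\nu$ and $p^r(f+\varepsilon p)$ is $X$-SAGE, then $\varepsilon\ge\nu/(128r)$.
\end{proposition}

In particular, for $\nu=1$ we get $f^*-f^{(D)}\ge1/(128D)$ for $D\ge2$, because $p-1$ is a posynomial. So the rate in Corollary~\ref{cor:rate}(a) is sharp.

\begin{proof}
Let $\delta=\sqrt{\nu/r}\le1$. For $\beta=(s_b,t_b)_b$ put $v(\beta)=\exp(\delta\sum_b\max(s_b,t_b))$. This is a maximum of functions $\beta\mapsto\exp\ip\beta x$ with $x\in X$. If $h$ is $X$-AGE, choose $x$ attaining the maximum at the exponent of its negative term, if there is one. Then $\ip hv\ge h(x)\ge0$.

Generate $\beta$ as a sum of $r$ independent steps. Each step picks a uniform block $b$ and a uniform vector of $\{0,1\}^2$ in that block. Let $\Pr$ be this law reweighted by $v(\beta)$ and normalized. At integer points, the mixed forward difference of $v$ in $(s_b,t_b)$ is $-(e^\delta-1)v$ if $s_b=t_b$, and is zero otherwise. Hence
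\[
\ip{p^rf}v=-(e^\delta-1)\ip{p^r}v\sum_b\Pr(s_b=t_b),\qquad \ip{p^{r+1}}v\le4\nu e^\delta\ip{p^r}v .
\]
By symmetry and Markov's inequality, block $b$ receives $j\le2/\delta^2$ steps with probability at least $1/2$. Given such a $j$, let $s,t$ be independent $\mathrm{Bin}(j,\frac12)$ variables. The conditional probability of $s_b=t_b$ is
\[
\frac{\E[e^{\delta s}1_{s=t}]}{\E\, e^{\delta\max(s,t)}}
\ge\frac{e^{\delta j/2}\binom{2j}j4^{-j}}{2e^{\delta j/2}e^{j\delta^2/8}}
\ge\frac{\delta/(2\sqrt2)}{2e^{1/4}}\ge\frac\delta8 .
\]
Thus $\Pr(s_b=t_b)\ge\delta/16$, and $\varepsilon\ge(1-e^{-\delta})\delta/64\ge\delta^2/128$.
\end{proof}

\section{Exact certificates: proof of Theorem~\ref{thm:B}}

\subsection{Setup}

Put $\Lambda=1/(\kappa\min_ip_i)\ge m\ge2$. \emph{In this section, $a=O(b)$ means $|a|\le\Lambda^cb$ for an absolute constant $c$.} Let $s=\lceil\Lambda^{c_0}\rceil$, where the absolute constant $c_0$ is large compared with all such $c$. Put
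\[
S=s^2,\qquad \delta=S^{-3},\qquad N=r+1,\qquad\text{and assume } N\ge s^{76}.
\]
Multiplying $f$ and $p$ by $\e^{-\alpha_m}$, we may assume $\alpha_m=0$. Let $V=\{(\ip{\alpha_i}x)_i:x\in\R^n\}\subset\R^m$, and let $\ell(z)=\sum_if_iz_i$. Expanding \eqref{eq:growth} at the origin gives
\begin{equation}\label{eq:taylor}
\sum_if_i=0,\qquad\sum_if_i\xi_i=0,\qquad\tfrac12\sum_if_i\xi_i^2\ge\kappa U(\xi)\qquad(\xi\in V).
\end{equation}

Now $P$ is a multinomial distribution on each $\Omega_t$, and $\E_t$ denotes its expectation. Set $P=0$ on $\Z^m\setminus\Z^m_{\ge0}$. Let $e_i$ be the standard basis vectors of $\R^m$. Define shifts by $(\tau_i\psi)(w)=\psi(w+e_i)$, and put $\partial_i=\tau_i-1$.

Fix a convex $\varphi_0:\R^n\to\R$, and let $\varphi(w)=\varphi_0(Aw)$. This function does not depend on $w_m$. Define
\[
h=\ell(\tau)\varphi,\qquad\Delta_{ij}=(\tau_i-\tau_j)^2\varphi\ge0,\qquad\Delta=U(\tau)\varphi=\sum_{i<j}\Delta_{ij},\qquad T=\E_{N-2}\Delta .
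\]
We have $\ip{p^rf}{\varphi_0}=\E_{N-1}h$. We will prove
\begin{equation}\label{eq:goal}
\E_{N-1}h\ge\kappa T-O(T/s).
\end{equation}
The right side is nonnegative, so Lemma~\ref{lem:convex} then proves the theorem. Every error must be measured against the average curvature $T$, with no smoothness assumption on $\varphi_0$.

We use three elementary facts. First, the identity $2(a-b)(c-d)=(a-d)^2+(b-c)^2-(a-c)^2-(b-d)^2$ gives
\begin{equation}\label{eq:mixed}
|(\tau_i-\tau_j)(\tau_k-\tau_l)\varphi|\le\Delta .
\end{equation}

Second, let $\Psi(w)=\Psi_0(Aw)$ with $\Psi_0$ convex. At each $w$, the function $\Psi$ has a subgradient $\xi\in V$. Each $\xi_i$ lies between the backward and the forward difference, so
\begin{equation}\label{eq:sandwich}
0\le\partial_i\Psi(w)-\xi_i\le\partial_i^2\Psi(w-e_i)\qquad\text{for all }i.
\end{equation}

Third, we can sum by parts. Put $Z=Z(w)=(w_i/(Np_i))_i$. Let $\omega$ be bounded by $K$ and $K$-Lipschitz on $[0,\Lambda]^m$. Let $a$ be a form of degree $d\in\{1,2\}$ with coefficients $O(1)$, and let $t\in\{N-1,N-2\}$. Then for every $\psi$,
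\begin{equation}\label{eq:sbp}
\E_{t-d}\big[\omega(Z)\cdot a(\tau)\psi\big]=\E_t\big[\omega(Z)a(Z)\psi\big]+O(K/N)\,\E_t|\psi| .
\end{equation}
Indeed, for $w\in\Omega_t$ we have $P(w-e_i)=P(w)w_i/(tp_i)=P(w)(Z_i+O(1/N))$. Applying this $d$ times to each monomial of $a$ gives \eqref{eq:sbp}.

\subsection{The curvature controls $|h|$}

\begin{lemma}\label{lem:h}
$\E_{N-1}|h|=O(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $h(w)=\sum_if_i(\partial_i\varphi(w)-\xi_i)$ for any $\xi\in V$. Since $\partial_i^2\varphi=\Delta_{im}$, inequality \eqref{eq:sandwich} gives $|h(w)|\le\sum_i\Delta(w-e_i)$. If $w\in\Omega_{N-1}$ has all $Z_i\ge\frac12$, then $P(w)\le2P(w-e_i)$ for all $i$. Such points contribute at most $2mT$.

At the other points $U(Z)\ge\frac1{16}$, because $\sum_ip_iZ_i=1-1/N$. By \eqref{eq:sbp},
\[
\E_{N-1}\big[(Z_i-Z_j)^2|h|\big]=\E_{N-2}\big[(Z_i-Z_j)\cdot(\tau_i-\tau_j)|h|\big]+O(1/N)\,\E_{N-1}|h| .
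\]
Since $\ell(\tau)=\sum_kf_k(\tau_k-\tau_m)$, inequality \eqref{eq:mixed} gives $\big|(\tau_i-\tau_j)|h|\big|\le|(\tau_i-\tau_j)h|\le m\Delta$. Summing over $i<j$, we obtain $\E_{N-1}|h|\le O(T)+O(1/N)\E_{N-1}|h|$. The last term can be absorbed.
\end{proof}

\subsection{The curvature concentrates where the hypothesis applies}

Let $y(x)=(p_i\e^{\alpha_i}(x)/p(x))_i$, and let $Y$ be the closure of $\{y(x):x\in\R^n\}$. Hypothesis \eqref{eq:growth} says that
\begin{equation}\label{eq:onY}
\ell(z)\ge\kappa U(z)\qquad\text{whenever }(p_iz_i)_i\in Y.
\end{equation}
This may fail away from $Y$. Define the bad set
\[
\mathcal B=\{w\in\Omega_{N-2}:\ell(Z)<\kappa U(Z)-N^{-1/4}\}.
\]

\begin{lemma}\label{lem:bad}
$\E_{N-2}[\Delta1_{\mathcal B}]\le T/N$.
\end{lemma}

\begin{proof}
Let $b$ maximize $P$ on $\Omega_N$. Then $p_ib_j\le p_j(b_i+1)$ for all $i,j$. Choosing $j$ with $b_j\ge Np_j$ shows that all $b_i\ge Np_i-1\ge1$. Subtracting an affine function from $\varphi_0$ changes neither $h$ nor the $\Delta_{ij}$. So we may assume $\varphi\ge0$ and $\varphi(b)=0$.

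\emph{Step 1: $P(w)\varphi(w)\le N^4T$ for all $w\in\Omega_N$.}
Join $b$ to $w$ by at most $N$ steps of the form $e_i-e_j$, with each coordinate changing monotonically. A step from $v$ multiplies $P$ by
\[
\frac{p_iv_j}{p_j(v_i+1)}\le\frac{p_ib_j}{p_j(b_i+1)}\le1 .
\]
Thus $P(v)\ge P(w)$ along the path.

Fix one step $e_i-e_j$ of the path, and put $I(v)=\varphi(v+e_i-e_j)-\varphi(v)$. Since $\varphi\ge0=\varphi(b)$, we have $I(b)\le\Delta(b-e_i-e_j)$. By \eqref{eq:mixed}, each earlier step $v\to v+e_k-e_l$ changes $I$ by at most $\Delta(v-e_j-e_l)$. Here $v-e_j-e_l\in\Omega_{N-2}$, by monotonicity of the path.

Summing the increments bounds $\varphi(w)$ by at most $N^2$ terms $\Delta(v')$. Each $v'\in\Omega_{N-2}$ is obtained by subtracting two basis vectors from a point $v$ of the path. Finally $P(w)\le P(v)\le N^2P(v')$ and $P(v')\Delta(v')\le T$.

\emph{Step 2: an exponential gain away from $Y$.}
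Write $\KL(y\|y')=\sum_iy_i\log(y_i/y_i')$ and $\KL(y)=\KL(y\|(p_i)_i)$. For each probability vector $y$ there is $y^\circ\in Y$ with
\begin{equation}\label{eq:birch}
Ay^\circ=Ay,\qquad\KL(y)\ge\KL(y^\circ)+\tfrac12\|y-y^\circ\|_1^2 .
\end{equation}
This is the standard information projection. If $y>0$, then $Ay$ is in the relative interior of $\operatorname{conv}A$, so $\ip{Ay}x-\log p(x)$ has a maximizer $x$. The point $y^\circ=y(x)$ satisfies $Ay^\circ=Ay$ and $\KL(y)=\KL(y^\circ)+\KL(y\|y^\circ)$. Pinsker's inequality gives \eqref{eq:birch}, and the general case follows by taking limits.

Take $y=w/N$ with $w\in\Omega_N$. Then $\varphi(w)=\varphi(Ny^\circ)$. The point $Ny^\circ$ lies in the polytope
\[
\Big\{v:\ \lfloor Ny_i^\circ\rfloor\le v_i\le\lceil Ny_i^\circ\rceil,\ \sum_iv_i=N\Big\},
\]
whose vertices are integral. By convexity, some vertex $w'\in\Omega_N$ has $\varphi(w')\ge\varphi(w)$.

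On a subinterval of $[0,1]$ of length $1/N$, the function $t\log t$ varies by at most $(\log N)/N$. Hence $N|\KL(w'/N)-\KL(y^\circ)|\le m\log(N\Lambda)$. We also have the standard bounds \cite[Theorem 11.1.4]{CT}
\[
(N+1)^{-m}\exp(-N\KL(v/N))\le P(v)\le\exp(-N\KL(v/N))\qquad(v\in\Omega_N).
\]
Together with \eqref{eq:birch}, these give $P(w)\le(N\Lambda)^{2m}\exp(-\frac N2\|y-y^\circ\|_1^2)P(w')$. By Step~1 applied to $w'$,
\begin{equation}\label{eq:decay}
P(w)\varphi(w)\le(N\Lambda)^{4m}\exp\big(-\tfrac N2\operatorname{dist}_1(w/N,Y)^2\big)\,T\qquad(w\in\Omega_N).
\end{equation}

\emph{Step 3.}
Let $w\in\mathcal B$. The function $\ell-\kappa U$ is $O(1)$-Lipschitz on $[0,\Lambda]^m$. So by \eqref{eq:onY}, each $(w+2e_i)/N$ has distance at least $\Lambda^{-c}N^{-1/4}$ from $Y$. Since $\varphi\ge0$, we have $\Delta(w)\le m\sum_i\varphi(w+2e_i)$. Also $P(w)\le\Lambda^2P(w+2e_i)$ and $|\mathcal B|\le N^m$. By \eqref{eq:decay},
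\[
\E_{N-2}[\Delta1_{\mathcal B}]\le\Lambda^4(N\Lambda)^{5m}\exp\big(-\tfrac12\Lambda^{-2c}\sqrt N\big)T\le T/N .
\]
The last step uses $m\le\Lambda$ and $N\ge\Lambda^{76c_0}$.
\end{proof}

We now split $\E_{N-1}h$ using the cutoff
\[
\chi(z)=\min\big\{1,\max\{0,\ 2-\sqrt{U(z)}/\delta\}\big\},
\]
which is $O(1/\delta)$-Lipschitz on $\R^m$. Put $T_0=\E_{N-2}[\chi(Z)\Delta]$.

\subsection{The region away from the zero}

\begin{lemma}\label{lem:far}
$\E_{N-1}[(1-\chi(Z))h]\ge\kappa(T-T_0)-O(T/s)$.
\end{lemma}

\begin{proof}
Let $\omega=(1-\chi)/U$, with $\omega=0$ where $\chi=1$. Its supremum and its Lipschitz constant are $O(\delta^{-3})$. Shifts commute, so $U(\tau)h=\ell(\tau)\Delta$. Using \eqref{eq:sbp} twice, together with Lemma~\ref{lem:h}, we get
\begin{align*}
\E_{N-1}[\omega(Z)U(Z)h]&=\E_{N-3}[\omega(Z)\cdot U(\tau)h]+O(\delta^{-3}T/N)\\
&=\E_{N-2}[\omega(Z)\ell(Z)\Delta]+O(\delta^{-3}T/N).
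\end{align*}
Off $\mathcal B$ we have $\omega\ell\ge\kappa(1-\chi)-O(\delta^{-3}N^{-1/4})$. On $\mathcal B$ we have $\omega\ell\ge\kappa(1-\chi)-O(\delta^{-3})$, and Lemma~\ref{lem:bad} applies. The claim follows because $\delta^{-3}N^{-1/4}\le1/s$.
\end{proof}

\subsection{The region near the zero}

\begin{lemma}\label{lem:near}
$\E_{N-1}[\chi(Z)h]\ge\kappa T_0-O(T/s)$.
\end{lemma}

\begin{proof}
For $k\in\R^m$ put
\[
\Phi(k)=\sum_{w\in\Omega_{N-1}}P(w)\chi(Z(w))\varphi(w+k).
\]
This is a convex function of $Ak$, and $\E_{N-1}[\chi(Z)h]=\sum_if_i\partial_i\Phi(0)$. Define
\[
q_{ij}=\E_{N-2}[\chi(Z)\Delta_{ij}],\qquad H_{ij}=\tfrac12(q_{im}+q_{jm}-q_{ij}).
\]
Then $H$ is symmetric, its entries are $O(T)$, and
\begin{equation}\label{eq:T0}
\sum_{i<j}(H_{ii}+H_{jj}-2H_{ij})=\sum_{i<j}q_{ij}=T_0 .
\end{equation}

\emph{Step 1: $\Phi$ is nearly quadratic on a lattice ball.}
We claim that for $k\in\Z^m$ with $\|k\|_1\le2S$,
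\begin{equation}\label{eq:const}
(\tau_i-\tau_j)^2\Phi(k)=q_{ij}+O(S\delta T).
\end{equation}
The left side does not depend on $k_m$. So we may assume $\sum_ik_i=-1$, with $\|k\|_1\le4S+1$. Let $w\in\Z^m$ have coordinate sum $N-1$, and suppose $\chi(Z)$ is nonzero at $w$ or at $w+k$. Then every lattice point $v$ within $\ell^1$ distance $4S+1$ of $w$ has all $Z_i(v)=1+O(\delta)$. For such $v$,
\[
\frac{P(v+e_i)}{P(v)}=\frac{(1+\sum_jv_j)\,p_i}{v_i+1}=1+O(\delta).
\]
Hence $P(w)=(1+O(S\delta))P(w+k)$. The two values of $\chi$ differ by $O(S/(\delta N))=O(S\delta)$. Thus in every case
\[
P(w)\chi(Z(w))=P(w+k)\big(\chi(Z(w+k))+O(S\delta)\big).
\]
Multiplying by $\Delta_{ij}(w+k)\ge0$ and summing over $w$ proves \eqref{eq:const}.

Since $\tau_m\Phi=\Phi$ and $S\delta=S^{-2}$, polarization gives $\partial_i\partial_j\Phi(k)=H_{ij}+O(T/S^2)$. Put $a_i=\partial_i\Phi(0)-H_{ii}/2$. Summing along shortest lattice paths from $0$ gives, for $k\in\Z^m$ with $\|k\|_1\le2S$,
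\begin{align}
\partial_i\Phi(k)&=\partial_i\Phi(0)+(Hk)_i+O(T/S),\label{eq:first}\\
\Phi(k)&=\Phi(0)+\ip ak+\tfrac12k^\top Hk+O(T).\label{eq:second}
\end{align}

\emph{Step 2: the quadratic term.}
By \eqref{eq:sandwich}, the vector $(\partial_i\Phi(k))_i$ is within $O(T)$ of $V$ for $k=0$ and for $k=Se_j$. By \eqref{eq:first}, each column of $H$ is then within $O(T/S)$ of $V$. So, with $\Pi$ the orthogonal projection onto $V$,
\begin{equation}\label{eq:proj}
H=\Pi H\Pi+O(T/S).
\end{equation}
Convexity gives $\Phi(k)+\Phi(-k)\ge2\Phi(0)$, so $k^\top Hk\ge-O(T)$ by \eqref{eq:second}. For any real $\zeta$ with $\|\zeta\|_1=1$, round $S\zeta$ to an integer vector $k$. This shows $\zeta^\top H\zeta\ge-O(T/S)$.

Therefore $H$ is within $O(T/S)$ of the positive part of $\Pi H\Pi$, which is a sum of matrices $\xi\xi^\top$ with $\xi\in V$. Apply \eqref{eq:taylor} to each $\xi$ and use \eqref{eq:T0}. This gives
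\begin{equation}\label{eq:quad}
\tfrac12\sum_if_iH_{ii}\ge\kappa T_0-O(T/S).
\end{equation}

\emph{Step 3: the linear term.}
Let $\mathbf f=(f_1,\dots,f_m)$. By \eqref{eq:taylor}, $\mathbf f\perp V$; equivalently, $A\mathbf f=0$. Thus $\Phi(s\mathbf f)=\Phi(0)$, and $\mathbf f^\top H\mathbf f=O(T/S)$ by \eqref{eq:proj}.

Round each coordinate of $s\mathbf f$ randomly to an adjacent integer, preserving its mean. The resulting vector $k$ has $\|k\|_1\le m(s+1)\le2S$, and its covariance matrix has entries at most $1$ in absolute value. By Jensen's inequality and \eqref{eq:second},
\[
0\le\E\,\Phi(k)-\Phi(0)=s\ip a{\mathbf f}+\tfrac12s^2\,\mathbf f^\top H\mathbf f+O(T)=s\ip a{\mathbf f}+O(T).
\]
So $\ip a{\mathbf f}\ge-O(T/s)$. Since $\sum_if_i\partial_i\Phi(0)=\ip a{\mathbf f}+\frac12\sum_if_iH_{ii}$, adding \eqref{eq:quad} proves the lemma.
\end{proof}

Lemmas~\ref{lem:far} and~\ref{lem:near} add up to \eqref{eq:goal}. This proves Theorem~\ref{thm:B}. \qed

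\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $f>0$ everywhere, then $\inf f/p>0$ and Theorem~\ref{thm:A} applies. If $f\ge0$ has a single nondegenerate zero, translate it to $0$ and rescale $f$ and $p$. Since $U_A/p^2$ is bounded and vanishes to second order at $0$, condition \eqref{eq:growth} holds for some $\kappa$. So Theorem~\ref{thm:B} applies.

Conversely, suppose $p^rf$ is SAGE and $f(0)=0$. Every AGE summand vanishes at $0$ together with its gradient. So each nonzero summand has the form
\[
\e^\beta(x)\sum_i\lambda_i\big(\exp\ip{\gamma_i}x-1-\ip{\gamma_i}x\big),\qquad\lambda_i>0 .
\]
Its zero set and the kernel of its Hessian at $0$ both equal $\bigcap_i\gamma_i^\perp$. Intersecting over the summands, the zero set of $f$ equals the kernel of its Hessian at $0$. This subspace is bounded, so it is $\{0\}$.
\end{proof}

\section{Finite convergence}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
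Translate so that $x^*=0$, and rescale so that $p(0)=1$ and $\|g_j\|_{d_j}\le\frac12$. These operations preserve the hypotheses and the conclusion. Each $p^{d_j}-g_j$ is now a posynomial. Define the bounded functions
\[
F=(f-f(0))/p^{d_0},\qquad G_j=g_j/p^{d_j}\in[-\tfrac12,\tfrac12],\qquad Q=U_A/p^2 .
\]
The numbers $\e^{\alpha_i}/p$ have weighted mean $1$, so each lies within $\sqrt Q$ of $1$. Since $0\in A$ and $A$ spans $\R^n$, it follows that $Q$ has a positive lower bound outside each neighborhood of $0$. For integers $s\ge0$ put
\[
L_s=F-\sum_j\mu_jG_j(1-G_j)^s,\qquad F_s=L_s-Q\sum_jG_j(1-G_j)^s .
\]
Then $F_s(0)=0$. We show that $F_s\ge\kappa Q$ on $\R^n$ for some $s$ and some $\kappa>0$. For $|t|\le\frac12$, the quantity $t(1-t)^s$ is nonincreasing in $s$ and is at most $1/s$ for $s\ge1$.

\emph{Near $0$.} The function $L_s$ and its gradient vanish at $0$. On the subspace in (H2), $\nabla^2L_0(0)$ agrees with the Hessian in (H2). Indeed, $f-f(0)$ and the $g_j$ with $\mu_j>0$ vanish to second order along that subspace, and $p(0)=1$. Hence
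\[
\nabla^2L_s(0)=\nabla^2L_0(0)+2s\sum_j\mu_j\nabla g_j(0)\nabla g_j(0)^\top
\]
is positive definite for some $s=s_0$. So $L_{s_0}\ge cQ$ on a neighborhood $W$ of $0$, for some $c>0$. By monotonicity, $F_s\ge(c-J/s)Q$ on $W$ for all $s>s_0$.

\emph{Outside $W$.} Here $Q\ge Q_0>0$. By (H1) there is $\varepsilon>0$ such that at each point either $F\ge\varepsilon$ or some $G_j\le-\varepsilon$. With a constant $c'$ independent of $s$, the first case gives $F_s\ge\varepsilon-c'/s$. The second gives $F_s\ge Q_0\varepsilon(1+\varepsilon)^s-c'$. So $F_s\ge\varepsilon/2$ outside $W$ for large $s$.

Since $Q$ is bounded, we can fix $s$ and $\kappa>0$ with $F_s\ge\kappa Q$ everywhere. Choose an integer $E$ so large that $h=p^EF_s$ is a signomial supported on $EA$. For $\beta\in EA$, the ratio $\e^\beta/p^E$ is a product of $E$ bounded factors, each within $\sqrt Q$ of $1$. So $U_{EA}/p^{2E}$ is at most a constant times $Q$. Thus a positive multiple of $h$ satisfies the hypotheses of Theorem~\ref{thm:B}, with $(EA,p^E)$ in place of $(A,p)$.

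It follows that $p^{Er}h\in\cS((r+1)EA)$ for some $r$. Multiplication by posynomials preserves SAGE, so $\sigma_0=p^DF_s\in\cS(DA)$ for all large $D$. By the definition of $F_s$,
\[
p^{D-d_0}(f-f(0))=\sigma_0+\sum_j\sigma_jg_j,\qquad
\sigma_j=p^{D-2-(s+1)d_j}\,(\mu_jp^2+U_A)\,(p^{d_j}-g_j)^s .
\]
Each $(\e^\alpha-\e^{\alpha'})^2$ is AGE, so $\sigma_j\in\cS((D-d_j)A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
In case (a) put $B=A$ and $K=\R^n$. Write $f_c=\sum_{\beta\in B}c_\beta\e^\beta$. We check (H1) and (H2) by standard genericity arguments.

\emph{Condition (H2).} By Sard's theorem, for almost every $b$ and every index set $I$, the gradients $\nabla g_j$, $j\in I$, are independent wherever these $g_j$ all vanish. Fix such a $b$. Consider the map
\[
(x,\mu,c)\mapsto\Big(\nabla f_c(x)-\sum_{j\in I}\mu_j\nabla g_j(x),\ (g_j(x))_{j\in I}\Big).
\]
Since $B$ spans $\R^n$, the map $c\mapsto\nabla f_c(x)$ is onto. So $0$ is a regular value, both of the displayed map and of its restriction to each hyperplane $\mu_j=0$.

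By parametric transversality, for almost every $c$ the Jacobian in $(x,\mu)$ is nonsingular at every zero. By a dimension count, there are also no zeros with some $\mu_j=0$. Now take a minimizer with active set $I$. The first- and second-order necessary conditions give multipliers $\mu_j\ge0$, and a Lagrangian Hessian that is positive semidefinite on the tangent space. By what we just showed, all $\mu_j>0$ for $j\in I$, and this restricted Hessian is nonsingular. This is (H2).

\emph{Condition (H1).} The function $\phi(c)=\inf_Kf_c$ is concave. Almost every $c$ at which $\phi$ is finite is interior to its domain and is a point of differentiability. Fix such a $c$ and a minimizer $x^*$. Along any minimizing sequence, each limit point of $(\e^\beta(x))_{\beta\in B}$ is a supergradient of $\phi$ at $c$, and so equals $(\e^\beta(x^*))_{\beta\in B}$. In particular $x^*$ is unique.

Suppose (H1) fails along a sequence $x_t$ that stays away from $x^*$.

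In case (a), $f-\delta p$ is bounded below for some $\delta>0$, because $c$ is interior to the domain of $\phi$. Since $f(x_t)-f^*=o(p(x_t))$, the values $p(x_t)$ are bounded. So $x_t$ is a minimizing sequence with all $\e^\beta(x_t)$ bounded. Hence $\e^\beta(x_t)\to\e^\beta(x^*)$ for all $\beta\in B$. As $B$ spans $\R^n$, this gives $x_t\to x^*$, a contradiction.

In case (b), the upper bounds give $\e^\alpha(x_t)\le u_\alpha+o(p(x_t))$, so $p(x_t)$ is bounded. The lower bounds then give $\e^\alpha(x_t)\ge l_\alpha-o(1)$, so $x_t$ is bounded. Any limit point is a minimizer different from $x^*$, a contradiction.
\end{proof}

\begin{remark}\label{rem:X}
Let $J=0$, and suppose $f$ has a minimizer $x^*$ in the interior of $X$. If $p^r(f-f^*)$ is $X$-SAGE, each nonzero $X$-AGE summand vanishes at $x^*$. Divided by the exponential in its negative term, the summand is convex and has a local minimum at $x^*$. So it is nonnegative on all of $\R^n$. Hence no exact certificate exists if $f<f^*$ somewhere outside $X$.

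Thus constraints that are only absorbed into $X$ can block exact certificates on an open set of instances. Listing them among the $g_j$ removes this obstruction. This agrees with the observation in \cite[\S5.1]{DM} that repeating the constraints of $X$ improves the bounds.
\end{remark}

\end{document}
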